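# Polylogarithmic Term Growth in the Contextual Subspace Variational Quantum Eigensolver

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contextual subspace variational quantum eigensolver (CS-VQE) rotates a sum of $N$ anticommuting Pauli operators onto a single Pauli operator and applies the same rotation to the Hamiltonian. The best known guarantee is that the number of Hamiltonian terms then grows by a factor $O(N^2)$. We reduce this factor to $O(\log^4N)$ for every two-body fermionic Hamiltonian, which includes all electronic structure problems, with or without qubit tapering. The new rotation is exact, leaves the CS-VQE energy unchanged and increases the coefficient one-norm by at most a constant factor. The exponent four is optimal within the family of rotations that contains the earlier constructions. For arbitrary Pauli Hamiltonians, we prove that no unitary determined by the anticommuting sum has worst-case growth below $(1/4-o(1))N^2$, which matches the known construction including its leading constant.

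## I. Introduction

Molecular ground-state energies are among the principal targets of quantum computation. In the variational quantum eigensolver [1], the cost of a calculation depends on the number of qubits and on the number and size of the Pauli terms to be measured. The CS-VQE algorithm of Kirby, Tranter and Love [2] saves qubits by solving a noncontextual part of the problem classically and imposing stabilizers of that solution on the remainder.

One of these stabilizers is a linear combination of $N$ anticommuting Pauli operators, where $N\le 2n+1$ on $n$ qubits. It is imposed through a non-Clifford rotation taken from unitary partitioning [3, 4], which in its original form could multiply the number of terms by a factor exponential in $N$. Ralli *et al.* [5] lowered this factor to $O(N^2)$ using a linear combination of unitaries (LCU). Lang *et al.* [6] had found the same scaling for involutory entanglers. The later account in [7] retains the quadratic bound, and recent large-scale work avoids the rotation by imposing only diagonal stabilizers [8]. We know of no better guarantee, and of no lower bound.

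This raises the question of whether quadratic growth is necessary. We show that it is necessary for general Pauli Hamiltonians, but that for the Hamiltonians of quantum chemistry it can be replaced by polylogarithmic growth.

Our construction arranges two-term rotations in binary trees. Such trees have been used to reduce circuit depth [9, 10], and the associated Haar matrices are known to be the sparsest orthogonal matrices with a full row or column [11]. The new ingredients are a structural property of anticommuting two-body terms, which determines the trees to use, and an ordering of the leaves that controls the one-norm.

Section II reviews the projection step and gives the new rotation. Section III contains a toy example, the main bound and the lower bounds. The proofs are in Appendices A–C. All results are analytical.

## II. Background

For an operator $M$ expanded in Pauli operators, $|M|$ is the number of terms and $\|M\|_1$ is the sum of the absolute values of the coefficients. Both quantities are submultiplicative. Logarithms are to base two.

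### A. Contextual subspace VQE

CS-VQE splits a Hamiltonian as $H=H_{\rm noncon}+H_{\rm con}$. The noncontextual ground state fixes the values of a set $\mathcal G$ of commuting Pauli operators, and assigns the value $+1$ to

$$A=\sum_{j=1}^N r_jP_j,\qquad \sum_j r_j^2=1. \tag{1}$$

The $P_j$ are pairwise anticommuting terms of $H$ that commute with $\mathcal G$ [2, 12]. After dropping zero coefficients and absorbing signs, we may assume that all $r_j>0$. We take $N\ge2$ and write $L=\lceil\log N\rceil+1$.

To impose $A=+1$, one finds a unitary $R$ that commutes with $\mathcal G$ and satisfies $RAR^\dagger=P_k$ for some $k$. The operator $RHR^\dagger$ is then projected onto $P_k=+1$ and onto the chosen values of $\mathcal G$. The projection deletes terms that anticommute with an imposed stabilizer and merges terms that differ by a product of imposed stabilizers. It cannot increase the number of terms or the one-norm. Every choice of $R$ represents the compression of $H$ to the same subspace, so the projected spectrum does not depend on $R$.

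We call $R$ *Gaussian* if it is a product of exponentials of real linear combinations of the products $P_iP_j$, $i\ne j$. Such an $R$ commutes with $\mathcal G$. Both constructions considered in [5] are Gaussian.

Let $S(P)$ be the set of indices $j$ for which the Pauli operator $P$ anticommutes with $P_j$, and let $\Gamma_S=\prod_{j\in S}P_j$. For $S=S(P)$, the operator $P\Gamma_S^{-1}$ commutes with every $P_iP_j$. A Gaussian $R$ therefore satisfies

$$RPR^\dagger=(P\Gamma_S^{-1})\,R\Gamma_SR^\dagger . \tag{2}$$

The growth of a term thus depends only on $S(P)$.

### B. Linear combination of unitaries construction of $R$

The rotation used in [5] can be written $R_{LCU}=P_kU$, where

$$U=\frac{A+P_k}{\sqrt{2+2r_k}}=\sum_ju_jP_j .$$

Conjugation by $P_k$ only changes signs. With $S=S(P)$,

$$UPU=P\Big(\sum_{i\notin S}u_i^2-\sum_{j\in S}u_j^2+2\sum_{i\notin S,\;j\in S}u_iu_jP_iP_j\Big). \tag{3}$$

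Each term therefore produces at most $1+\lfloor N^2/4\rfloor$ terms.

### C. Two-body Hamiltonians

An electronic structure Hamiltonian is a sum of products of zero, two or four Majorana operators, which we refer to as modes. Two such products anticommute exactly when they share an odd number of modes.

Accordingly, we call a qubit Hamiltonian *two-body* if each term $P$ is labelled by a set $E(P)$ of zero, two or four modes, such that $P$ and $P'$ anticommute exactly when $|E(P)\cap E(P')|$ is odd. This holds under any encoding that maps Majorana products to Pauli operators, including Jordan–Wigner and Bravyi–Kitaev. It also holds after tapering [13], which preserves commutation relations.

Write $E_j=E(P_j)$. For each mode $a$, let $S_a=\{j:a\in E_j\}$. Then $S(P)$ is the symmetric difference of the sets $S_a$ with $a\in E(P)$, so

$$\Gamma_{S(P)}=\pm\prod_{a\in E(P)}\Gamma_{S_a}. \tag{4}$$

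There are at most four factors, and it suffices to control them one at a time.

Write $i\sim j$ if $i=j$ or $|E_i\cap E_j|=3$. This is an equivalence relation. Indeed, if $i\sim j\sim l$ are distinct, then $E_i\cap E_l$ has at least two elements and odd size, so it has three. Labels from different classes share exactly one mode.

**Lemma 1.**

(i) Every $S_a$ differs from a union of classes in at most one index.

(ii) If there are at least 14 classes, every $S_a$ is one of the following: the empty set, the set of all indices, a single index, a class, or a class of size at most four with one index removed.

### D. Binary tree construction of $R$

Take $M\le N$ of the operators $P_j$, with positive coefficients, and relabel them so that $r_1\ge\dots\ge r_M$. The root of the tree is the list $(1,\dots,M)$. A list $v$ with more than one entry has two children: the entries $u$ in odd positions and the entries $u'$ in even positions. The depth is at most $\lceil\log M\rceil$.

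Let $w(v)=\sum_{j\in v}r_j^2$, and let $p$ and $q$ be the first entries of $u$ and $u'$. To $v$ we assign the rotation

$$G_v=e^{\theta P_pP_q/2},\qquad \tan\theta=\sqrt{w(u')/w(u)},\qquad 0<\theta<\pi/2 .$$

Under conjugation it fixes all other $P_j$ and acts as

$$P_p\mapsto\cos\theta\,P_p-\sin\theta\,P_q,\qquad P_q\mapsto\sin\theta\,P_p+\cos\theta\,P_q. \tag{5}$$

In particular it sends $\sqrt{w(u)}P_p+\sqrt{w(u')}P_q$ to $\sqrt{w(v)}P_p$. Applying the rotations from the leaves to the root maps $\sum_{j\le M}r_jP_j$ to a positive multiple of $P_1$. We call their product the *tree rotation*.

**Lemma 2.** The tree rotation maps each of $P_1,\dots,P_M$ to a real linear combination of at most $\lceil\log M\rceil+1$ of these operators, with one-norm less than 20.

### E. CS-VQE implementation

We set $R=R_{\rm out}R_{\rm in}$, built as follows.

1. Divide the indices into the classes of Section II C.
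2. Let $R_{\rm in}$ be the product of the tree rotations of the classes. It maps $A$ to $\sum_C\sqrt{w(C)}\,P_{k(C)}$, with one *representative* $k(C)$ for each class $C$.
3. If there are at most 13 classes, let $R_{\rm out}$ be the LCU rotation for this shorter sum. Otherwise, let $R_{\rm out}$ be its tree rotation.

This $R$ is Gaussian and maps $A$ to one of the $P_j$. Finding it takes $O(N^2)$ operations on the labels and coefficients. It is applied classically, and the rest of CS-VQE is unchanged.

## III. Analytical Results

### A. Toy example

We first show that the LCU bound is attained, up to a constant, on two-body Hamiltonians. Let $N=2M$, and let $\chi,\alpha,\alpha',\beta,\beta',\xi_j,\omega_t$ be distinct modes. Here and below, an unused mode is added if needed to make the total even. Define

$$P_j=\begin{cases}\chi\alpha\alpha'\xi_j,&j\le M,\\ \chi\beta\beta'\xi_j,&j>M,\end{cases}\qquad H=-A+\frac1{2\sqrt N}\sum_{t=1}^N i(\alpha+\beta)\omega_t ,$$

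with $r_j=N^{-1/2}$ and $H_{\rm noncon}=-A$. Then $|H|=3N$ and $\|H\|_1=2\sqrt N$.

For $R_{LCU}$ we may take $k>M$ by symmetry. By Eq. (3), each $i\alpha\omega_t$ produces $M(M-1)$ monomials $\alpha'\beta\beta'\omega_t\xi_i\xi_j$ with $j\le M<i$ and $i\ne k$. Each has a coefficient of magnitude $1/(N+\sqrt N)$. These monomials commute with $P_k$, and they differ from all other monomials produced. No monomial produced by $H_{\rm con}$ contains $\chi$, so the projection merges none of them. The projected Hamiltonian has at least $NM(M-1)=\Omega(N^2|H|)$ terms, and its one-norm is $\Omega(N\|H\|_1)$.

In the new construction there are two classes, and $R_{\rm in}$ commutes with every term of $H_{\rm con}$. The operator $R_{\rm out}$ is a single rotation. It splits each of these terms in two, and exactly one of the two survives the projection. The result has $2N+1$ terms. At $N=20$ this is 41 terms, compared with at least 1800.

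### B. Term growth

**Theorem 1.** Let $H$ be two-body, with any choice of noncontextual part and any $\vec r$. For every term $P$ of $H$, the rotation of Section II E satisfies

$$|RPR^\dagger|\le43\,L^4,\qquad \|RPR^\dagger\|_1\le 40^4 .$$

Hence every projected Hamiltonian has $O(|H|\log^4N)$ terms and one-norm $O(\|H\|_1)$.

For a molecule with $n$ spin orbitals we have $|H|=O(n^4)$. The guarantee of [5] is then $O(n^6)$ terms, and Theorem 1 gives $O(n^4\log^4n)$. The one-norm matters because $(\|H\|_1/\epsilon)^2$ shots suffice to estimate the energy term by term with standard error $\epsilon$ [14]. This bound now grows by at most a constant factor, whereas with $R_{LCU}$ it grows by $\Omega(N^2)$ in the toy example.

The improvement is asymptotic and the constants have not been optimized. The bound $43L^4$ falls below $N^2/4$ only at $N\approx2000$, although the toy example shows that the actual saving can begin much earlier. Since both rotations can be computed, one can always keep the smaller output. All molecules studied in [5] had $N=2$, where the constructions coincide.

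### C. Lower bounds

Let $P_j=\chi\xi_j\eta_j\zeta_j$, with all modes distinct, and take any $\vec r$ with positive entries. For $\varepsilon\ne0$, consider the two-body Hamiltonian

$$H_N=-A+\varepsilon\sum_{|S|=4}\xi_S,\qquad \xi_S=\prod_{j\in S}\xi_j,\qquad H_{\rm noncon}=-A .$$

**Theorem 2.**

(i) The minimum over Gaussian $R$ of the number of terms in the projection of $RH_NR^\dagger$ onto $P_k=+1$ is $(1+o(1))\,|H_N|\log^4N$. The rotation of Section II E attains this asymptotic value.

(ii) For any $A$ and any unitary $R$ that maps $A$ to a Pauli operator, some $P_j$ has $|RP_jR^\dagger|\ge1+\log N$.

Part (i) allows $R$ to depend on the whole Hamiltonian. Part (ii) shows that no unitary at all gives bounded growth for every term.

Without the two-body assumption, quadratic growth cannot be avoided.

**Theorem 3.** Let $R$ be any $n$-qubit unitary that maps $A$ to a Pauli operator. Averaged over all $4^n$ Pauli operators $P$, the number of terms in $RPR^\dagger$ is at least

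$$N^2/4-O(N\log N).$$

After projection onto $RAR^\dagger=+1$, the average is at least $N^2/8-O(N\log N)$. The rotation $R_{LCU}$ attains both bounds to leading order.

Moreover, for each such $R$ there is a Hamiltonian with $H_{\rm noncon}=-A$ whose number of terms grows by a factor of at least $(1/4-o(1))N^2$. The same holds after projection, with $1/8$ in place of $1/4$.

The proof uses an inequality between the Pauli rank of a pure state and its stabilizer nullity (Lemma 3), which may be useful elsewhere.

## IV. Conclusion

For two-body fermionic Hamiltonians, the CS-VQE rotation can be chosen so that the number of terms grows by $O(\log^4N)$ rather than $O(N^2)$, while the one-norm grows by at most a constant factor. No approximation or additional quantum resource is involved. The order $\log^4N$ is optimal for Gaussian rotations. For unrestricted Pauli Hamiltonians, the LCU rotation is asymptotically optimal among all unitaries determined by $A$.

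Three questions remain. (1) Can a non-Gaussian unitary improve on $\log^4N$ for two-body Hamiltonians? For such unitaries we have proved only the $\log N$ bound of Theorem 2(ii). (2) Can Theorem 3 be circumvented by an efficiently computable rotation that also depends on $H_{\rm con}$? (3) For which molecules does a noncontextual part with large $N$ give a better approximation? The last question calls for numerical study.

## Appendix A: Analysis of the tree construction

### 1. Proof of Lemma 1

(i) Suppose there were four distinct indices with $i\sim i'$ and $j\sim j'$, such that $i,j\in S_a$ and $i',j'\notin S_a$. The symmetric difference of $E_i$ and $E_{i'}$ is $\{a,b\}$ for some mode $b$.

Each of $E_j$ and $E_{j'}$ meets both $E_i$ and $E_{i'}$ in an odd number of modes, and so meets $\{a,b\}$ in an even number. Thus $E_j$ contains both $a$ and $b$, while $E_{j'}$ contains neither. This contradicts $|E_j\setminus E_{j'}|=1$.

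It follows that $S_a$ splits at most one class, and that one side of the split is a single index.

(ii) We use a sunflower argument of the kind due to Deza [15]. Choose one label from each of 14 classes. The first meets each of the other 13 in exactly one mode, so one of its modes, $h$, lies in at least four of them. This gives five labels whose pairwise intersections all equal $\{h\}$.

Every $E_j$ meets all five. If it did not contain $h$, it would need five modes. Hence $S_h$ is the set of all indices.

Labels from different classes now share only $h$. For $a\ne h$, the set $S_a$ therefore lies within one class $C$. By (i), it is empty, a single index, $C$, or $C\setminus\{j\}$. In the last case, every other label in $C$ is obtained from $E_j$ by replacing one of its modes other than $h$ by $a$. Hence $|C|\le4$. ∎

### 2. Proof of Lemma 2

Let $v_0,\dots,v_d$ be the path from the leaf $j$ to the root. Put $w_i=w(v_i)$ and $w_{d+1}=\infty$.

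Only rotations on this path affect $P_j$. By Eq. (5), after the rotation at $v_i$ the first entry of $v_i$ carries the coefficient $\sqrt{w_0/w_i}$. That rotation also leaves a term on the first entry of the even child, which no later rotation touches. The image of $P_j$ thus has $d+1$ terms, with coefficients of magnitude

$$a_i=\sqrt{w_0/w_{i-1}-w_0/w_i},\qquad i=1,\dots,d+1 .$$

To bound $\sum_i a_i$, let $y(v)$ be $w(v)$ minus the weight of the first entry of $v$. Since the lists are sorted, the odd child $u$ and even child $u'$ of $v$ satisfy

$$w(u')\le \tfrac12w(v),\qquad y(u)\le \tfrac12y(v),\qquad w(v)-w(u)\le y(v). \tag{A1}$$

For each integer $t\ge0$, group together the consecutive indices $i$ with $2^tw_0\le w_{i-1}<2^{t+1}w_0$. The last index of the group has $a_i\le2^{-t/2}$.

Any other index $i$ in the group has $w_i<2^{t+1}w_0\le2w_{i-1}$, so $v_{i-1}$ is the odd child of $v_i$. If $i$ is $s+1$ places before the last index, Eq. (A1) gives

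$$w_i-w_{i-1}\le y(v_i)\le2^{-s}y(v_{i+s})\le 2^{t+1-s}w_0 .$$

Therefore $a_i^2=w_0(w_i-w_{i-1})/(w_{i-1}w_i)\le2^{1-s-t}$. With $g=\sum_{s\ge0}2^{-s/2}=2+\sqrt2$, summing over $s$ and $t$ gives

$$\sum_ia_i\le g\,(1+\sqrt2\,g)<20 .\qquad∎$$

### 3. Proof of Theorem 1

For every class $C$, the operator $\Gamma_C$ commutes with $P_iP_j$ whenever $i\sim j$. Hence $R_{\rm in}$ fixes $\Gamma_C$.

*At most 13 classes.* By Lemma 1(i), $\Gamma_{S_a}$ is, up to sign, a product of operators $\Gamma_C$ and at most one $P_j$. By Lemma 2, its image under $R_{\rm in}$ has at most $L$ terms and one-norm less than 20. Equations (2) and (4) then show that $R_{\rm in}PR_{\rm in}^\dagger$ has at most $L^4$ terms and one-norm less than $20^4$.

By Eq. (3), $R_{\rm out}$ turns each of these terms into at most $1+\lfloor13^2/4\rfloor=43$ terms. Conjugation preserves the Euclidean norm of the coefficients, so the one-norm grows by a further factor of at most $\sqrt{43}<2^4$.

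*At least 14 classes.* The rotation $R_{\rm out}$ fixes every $P_j$ that is not a representative. A product of the $P_j$ containing at most one representative is therefore mapped to at most $L$ terms, with one-norm less than 20. We now take the cases of Lemma 1(ii) in turn.

- If $S_a$ is empty or contains all indices, then $\Gamma_{S_a}$ commutes with $R$.
- If $S_a$ is a class, then $R_{\rm in}$ fixes $\Gamma_{S_a}$, which contains one representative. The image has at most $L$ terms and one-norm less than 20.
- If $S_a=\{j\}$, then $R_{\rm in}$ produces at most $L$ terms. One of them is the representative, with a coefficient of magnitude at most 1. The image has at most $2L-1$ terms and one-norm less than 40.
- If $S_a=C\setminus\{j\}$ with $|C|\le4$, then $\Gamma_{S_a}=\pm\Gamma_CP_j$. The rotation $R_{\rm in}$ produces at most three terms $\Gamma_CP_i$, with total one-norm at most $\sqrt3$. The term with $i=k(C)$ contains no representative, and the others contain one. The image has at most $2L+1$ terms and one-norm less than $20\sqrt3<40$.

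Equations (2) and (4) now give $\|RPR^\dagger\|_1\le40^4$ and $|RPR^\dagger|\le(2L+1)^4$. The latter is at most $43L^4$ because $L\ge2$. ∎

## Appendix B: Lower bound for two-body Hamiltonians

Both parts of Theorem 2 use the random-sign argument familiar from Hansel's lemma [16]. Part (ii) is closely related to the sparsity bounds of [11], and we prove it first.

### 1. Proof of Theorem 2(ii)

The Pauli coefficient vectors of the operators $RP_jR^\dagger$ are real and orthonormal. The $j$th vector has coefficient $r_j>0$ on $RAR^\dagger$.

Give every other Pauli operator an independent random sign. Call $j$ *matched* if all remaining nonzero coefficients of $RP_jR^\dagger$ agree with these signs. Two matched vectors would have positive inner product, so at most one index is matched. Taking expectations gives

$$\sum_j2^{\,1-|RP_jR^\dagger|}\le1,$$

and the claim follows. ∎

### 2. Proof of Theorem 2(i)

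In $H_N$ every class is a single index, and $S(\xi_S)=S$. For $N\ge14$, Lemma 2 and Eq. (2) give at most $L^4$ terms for each $\xi_S$. This is the upper bound.

*Reduction to minors.* A Gaussian $R$ acts as $RP_jR^\dagger=\sum_iO_{ij}P_i$ with $O$ orthogonal. Since $RAR^\dagger=P_k$, row $k$ of $O$ is $\vec r$. By Eq. (2),

$$R\xi_SR^\dagger=\sum_{|I|=4}\pm\det(O_{I,S})\;\xi_I\prod_{j\in S\triangle I}\eta_j\zeta_j .$$

Distinct pairs $(I,S)$ give distinct monomials. Those with $k\notin I$ commute with $P_k$. None contains $\chi$, so no two are merged by the projection. It remains to count the nonzero $4\times4$ minors of $O$ that avoid row $k$.

*Dense columns.* Put $D=\lceil\log^5N\rceil$. Call a column *dense* if it has more than $D$ nonzero entries outside row $k$.

For $N\ge5$, any four columns remain independent when row $k$ is deleted. A dependence among them would be proportional to $\vec r$, which has no zero entry.

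If $S$ contains a dense column, fix four independent rows of this four-column matrix. Every other nonzero row can be exchanged for one of the four while preserving independence. Hence $S$ contributes at least $D-2$ nonzero minors.

*Other columns.* Call a row *popular* if it is row $k$, or if it is nonzero in more than $N/D^3$ non-dense columns. There are at most $D^4+1\le2D^4$ popular rows.

Split each non-dense column $j$ into its part $y_j$ on the popular rows and its part $z_j$ on the other rows. Row $k$ ensures that $y_j\ne0$. Let $s_j$ be the number of nonzero entries of $z_j$.

Give the unpopular rows independent random signs, and call $j$ matched if $z_j$ agrees with them on its support. Two matched columns have $z_i\cdot z_j\ge0$, and hence $y_i\cdot y_j\le0$ by orthogonality. At most $2p$ nonzero vectors in $\mathbb R^p$ can have pairwise nonpositive inner products [17]. Taking expectations gives

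$$\sum_{j\ \text{non-dense}}2^{-s_j}\le4D^4 .$$

Set $s_*=\log N-5\log D-2=(1-o(1))\log N$. Then at most $N/D$ non-dense columns have $s_j<s_*$. In addition, each non-dense column shares an unpopular row with at most $D\cdot N/D^3$ other non-dense columns.

Apart from a fraction $O(1/D)$, every set $S$ therefore either contains a dense column, or has four vectors $z_j$ with disjoint supports of size at least $s_*$. In the second case, choosing one row from each support gives a permuted diagonal submatrix with nonzero determinant. In both cases $S$ contributes at least $s_*^4$ nonzero minors once $N$ is large. The total is at least $(1-o(1))\binom N4\log^4N$. ∎

## Appendix C: Lower bound for general Hamiltonians

We use two published results about a nonempty set $B\subseteq\mathbb F_2^d$ with $|B+B|\le\sigma|B|$.

- **Polynomial Freiman–Ruzsa theorem** [18]. The set $B$ is covered by at most $2\sigma^{12}$ cosets of a subspace of size at most $|B|$.
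- **Sharp Freiman–Ruzsa theorem** [19, Theorem 2]. The affine span of $B$ has size at most $4^\sigma|B|$.

### 1. Pauli rank and stabilizer nullity

Label the Hermitian Pauli operators on $m$ qubits as $W_x$ with $x\in\mathbb F_2^{2m}$, and let $[x,y]$ be the symplectic form.

**Lemma 3.** Let $\psi$ be a pure state, and let $T=\{x:\langle\psi|W_x|\psi\rangle\ne0\}$. Write $|T|=K2^m$ and $\dim\operatorname{span}T=m+\nu$. Then

$$\nu\le2\sqrt K+25\log K+2 .$$

Here $|T|$ is the Pauli rank and $\nu$ is the stabilizer nullity. The known relation between them, $K\le2^\nu$ [20], runs in the opposite direction. The Fourier identity in Step 1 and the passage to commuting operators in Step 2 are adapted from work on stabilizer testing [21, 22].

*Step 1: $T$ has small doubling.* Define

$$g_a(x)=\langle\psi|W_x|\psi\rangle\,\langle\psi|W_aW_x|\psi\rangle ,$$

whose support is $T\cap(T+a)$. We have the operator identity

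$$2^{-m}\sum_x(-1)^{[x,y]}\,W_x\otimes W_x=(W_y\otimes W_y)\,\mathrm{SWAP}.$$

Its matrix element between $\psi\otimes W_a\psi$ and $\psi\otimes\psi$ is

$$g_a(y)=2^{-m}\sum_x(-1)^{[x,y]}g_a(x). \tag{C1}$$

Choosing $y$ to maximize $|g_a|$ shows that $|T\cap(T+a)|\ge2^m$ for every $a\in T+T$. These sizes sum to $|T|^2$, so

$$|T+T|\le K|T|. \tag{C2}$$

*Step 2: a basis in which $\psi$ is sparse.* By [18], $T$ is covered by at most $2K^{12}$ cosets of a subspace $G$ with $|G|\le K2^m$.

The function $g_0$ is nonnegative and sums to $2^m$. By Eq. (C1), its sum over a coset $z+G$ equals

$$2^{-m}|G|\sum_{y\in G^\perp}(-1)^{[z,y]}g_0(y),$$

which is largest at $z=0$. Hence $\sum_{x\in G}g_0(x)\ge2^m/(2K^{12})$.

Clifford unitaries preserve $K$ and $\nu$. We may therefore assume that $G$ is generated by all Pauli operators on $p$ qubits and by $Z$ on each of $q$ further qubits. Then $\sum_{x\in G}g_0(x)$ is $2^{p+q}$ times the purity of the state of these qubits, dephased on the last $q$. This gives

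$$2^{p+q}\ge\frac{2^m}{2K^{12}},\qquad 2^p=\frac{|G|}{2^{p+q}}\le2K^{13}.$$

The elements of each coset of $G$ have $2^p$ different $X$-parts. The elements of $T$ thus have at most $4K^{25}$ different $X$-parts.

*Step 3: counting in that basis.* Let $B\subseteq\mathbb F_2^m$ be the support of $\psi$ in the computational basis. For fixed $d$, the values $\langle\psi|X^dZ^z|\psi\rangle$ form the Walsh–Hadamard transform of the function $b\mapsto\overline{\psi(b+d)}\,\psi(b)$. This function has $\rho(d)=|B\cap(B+d)|$ nonzero values.

The set of $X$-parts of $T$ is therefore exactly $B+B$, and $|B|\le|B+B|\le4K^{25}$. By the discrete uncertainty principle, each $d\in B+B$ is the $X$-part of at least $2^m/\rho(d)$ elements of $T$. Since $\sum_d\rho(d)=|B|^2$, the Cauchy–Schwarz inequality gives

$$K\ge\sum_{d\in B+B}\frac1{\rho(d)}\ge\frac{|B+B|^2}{|B|^2}.$$

Applying [19] with $\sigma=\sqrt K$ yields $|\operatorname{span}(B+B)|\le4^{\sqrt K}\cdot4K^{25}$. The $Z$-parts add at most $m$ dimensions to the span of $T$, which proves the lemma. ∎

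### 2. Proof of Theorem 3

We treat both cases with an isometry $V$ from $n'$ qubits to $n$ qubits. Before projection, $n'=n$ and $V=R^\dagger$. After projection, $n'=n-1$ and $V$ maps onto the subspace $A=+1$. In each case the transformed operator is $V^\dagger PV$.

*The average.* Apply Lemma 3 to the state $2^{-n'/2}\sum_bV|b\rangle\otimes|b\rangle$. The expectation of $P\otimes Q^{T}$ in this state is $2^{-n'}\operatorname{tr}(V^\dagger PVQ)$. So $T$ consists of the pairs $(P,Q)$ for which $Q$ occurs in $V^\dagger PV$. The average number of terms is

$$\bar t=|T|/4^n=2^{n'-n}K .$$

Every $Q$ occurs in some pair, because $VQV^\dagger\ne0$. Let $Q_A=V^\dagger AV$, which is a Pauli operator before projection and the identity after it. Since $\operatorname{tr}(V^\dagger P_jVQ_A)=2^{n'}r_j\ne0$, the set $T$ contains every pair $(P_j,Q_A)$. Its span therefore contains $(P_1P_j,I)$ for $j=2,\dots,N$.

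These $N-1$ operators anticommute pairwise. Their commutation matrix has rank at least $N-2$ over $\mathbb F_2$, so they span at least $N-2$ dimensions. Hence $\dim\operatorname{span}T\ge2n'+N-2$, and $\nu\ge N-3$.

By Lemma 3, either $K\ge N^2$ or $2\sqrt K\ge N-5-50\log N$. This proves both lower bounds on $\bar t$.

*Attainment.* Equation (3) gives $\bar t\le1+N^2/4$ for $R_{LCU}$ before projection. Half of all Pauli operators $P$ anticommute with $P_k$. For these, only the terms of Eq. (3) with $j=k$ survive the projection, and there are fewer than $N$ of them. After projection we therefore have $\bar t\le N^2/8+O(N)$.

*Whole Hamiltonians.* If some $P$ other than the $P_j$ has $|V^\dagger PV|\ge N^3$, take $H=-A+\varepsilon P$. Its size grows by a factor of at least $(N^3-1)/(N+1)$, which suffices.

Otherwise $K=O(N^3)$, since the $P_j$ together contribute at most $N$ to $\bar t$. Suppose that a fixed $Q_0$ occurs in $f$ pairs of $T$. Adding these pairs to one chosen pair for each $Q$ gives $f4^{n'}$ distinct elements of $T+T$. By Eq. (C2), $f\le2K^2$.

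Now choose $N^2$ Pauli operators one after another, avoiding the $P_j$ and requiring their images to have disjoint Pauli supports. By the bound on $f$, disjointness excludes only polynomially many operators in $N$ at each step. Because $4^n\ge2^{N-1}$, these contribute $o(1)$ to $\bar t$. Each choice can therefore be made with at least $\bar t-N-o(1)$ terms in its image.

Let $H$ be $-A$ plus $\varepsilon$ times the sum of the chosen operators. Then $|H|=N^2+N$ and

$$|V^\dagger HV|\ge N^2\big(\bar t-N-o(1)\big)-1=(1-o(1))\,\bar t\,|H| .\qquad∎$$

## References

[1] A. Peruzzo *et al.*, Nat. Commun. **5**, 4213 (2014).

[2] W. M. Kirby, A. Tranter, and P. J. Love, Quantum **5**, 456 (2021).

[3] A. F. Izmaylov, T.-C. Yen, R. A. Lang, and V. Verteletskyi, J. Chem. Theory Comput. **16**, 190 (2020).

[4] A. Zhao *et al.*, Phys. Rev. A **101**, 062322 (2020).

[5] A. Ralli, T. Weaving, A. Tranter, W. M. Kirby, P. J. Love, and P. V. Coveney, Phys. Rev. Research **5**, 013095 (2023), arXiv:2207.03451.

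[6] R. A. Lang, I. G. Ryabinkin, and A. F. Izmaylov, J. Chem. Theory Comput. **17**, 66 (2021).

[7] A. Ralli, T. Weaving, and P. J. Love, *Noncontextual Pauli Hamiltonians*, arXiv:2506.19778.

[8] T. Weaving *et al.*, *Fault-tolerant quantum chemistry in contextual subspaces*, arXiv:2612.35351.

[9] I. Kerenidis and A. Prakash, *Quantum machine learning with subspace states*, arXiv:2202.00054.

[10] G. H. Low *et al.*, *A denser planar surface code*, arXiv:2605.30455.

[11] G.-S. Cheon and B. L. Shader, *Sparse orthogonal matrices and the Haar wavelet*, Discrete Appl. Math. **101**, 63 (2000).

[12] W. M. Kirby and P. J. Love, Phys. Rev. A **102**, 032418 (2020).

[13] S. Bravyi, J. M. Gambetta, A. Mezzacapo, and K. Temme, arXiv:1701.08213.

[14] N. C. Rubin, R. Babbush, and J. McClean, New J. Phys. **20**, 053020 (2018).

[15] M. Deza, J. Combin. Theory Ser. B **16**, 166 (1974).

[16] G. Hansel, C. R. Acad. Sci. Paris **258**, 6037 (1964).

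[17] R. A. Rankin, Proc. Glasgow Math. Assoc. **2**, 139 (1955).

[18] W. T. Gowers, B. Green, F. Manners, and T. Tao, *On a conjecture of Marton*, Ann. of Math. **201**, 515 (2025).

[19] C. Even-Zohar, *On sums of generating sets in $\mathbb Z_2^n$*, Combin. Probab. Comput. **21**, 916 (2012), arXiv:1108.4902.

[20] L. Leone, S. F. E. Oliviero, and A. Hamma, Phys. Rev. Lett. **128**, 050402 (2022).

[21] D. Gross, S. Nezami, and M. Walter, Commun. Math. Phys. **385**, 1325 (2021).

[22] S. Arunachalam and A. Dutt, arXiv:2408.06289; Z. Bao, P. van Dordrecht, and J. Helsen, arXiv:2410.21811.
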